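\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\nit}{\noindent}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\qed}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title{Existence of Traveling Fronts in Three-Dimensional Reactive Boussinesq
Flows and a Study of Their Speeds Based on an Eigenvalue Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the reactive Navier-Stokes-Boussinesq system has a traveling
front in every smooth three-dimensional channel with no-slip walls, for all
Rayleigh and Prandtl numbers and every direction of gravity. This removes the
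thin channel condition of Lewicka and Mucha. Both ignition and KPP type
reactions are allowed. The proof bounds the front speed by a variational
formula involving a principal eigenvalue, which is controlled by the energy
norm of the flow. We then study horizontal channels at large Rayleigh number
$\rho$. At infinite Prandtl number, the minimal speed of KPP type fronts is
bounded above and below by constant multiples of $\sqrt\rho$. At any finite
Prandtl number, it tends to infinity for nondegenerate KPP reactions.
\end{abstract}

\section{Introduction}

A reaction front in a gravity field stirs the fluid through which it moves,
because the burned fluid is lighter than the fresh one. The flow in turn
deforms the front and changes its speed. This feedback has been studied by
analysis and by computation in the Boussinesq approximation (see
\cite{BCR,CKR,MX,RGMD,TV,VR} and their references). Two basic questions are
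whether a steadily traveling front exists, and how fast it moves when buoyancy
is strong.

Let $D=\R\times\Omega$, where $\Omega\subset\R^{n-1}$ is a smooth bounded
connected domain and $n=2$ or $3$. Points of $D$ are written $(x,y)$, and $e_1$
is the direction of the axis. The temperature $T$ and the velocity $u$ obey
\be
\begin{split}
&T_t+u\cdot\nabla T-\Delta T=f(T),\\
&\sigma(u_t+u\cdot\nabla u)-\Delta u+\nabla p=\rho\,Tg,\qquad \nabla\cdot u=0 .
\end{split}
\ee
Here $\rho\ge0$ is the Rayleigh number, $\sigma\ge0$ is the inverse of the
Prandtl number, and the unit vector $g$ points upward. The reaction $f$ is
Lipschitz on $[0,1]$, and for some $\theta\in[0,1)$,
\be
f=0\ \text{ on }[0,\theta]\cup\{1\},\qquad f>0\ \text{ on }(\theta,1).
\ee
It is of ignition type if $\theta>0$. As in \cite{NX}, we say that it is of KPP
type if $\theta=0$; this includes $T^m(1-T)$, $m\ge1$, and the Arrhenius law.
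We set $M=\sup_{0<s\le1}f(s)/s$.

A \emph{front} with speed $c>0$ is a classical solution of
\begin{align}
&-cT_x+u\cdot\nabla T-\Delta T=f(T),\label{T}\\
&\sigma(-cu_x+u\cdot\nabla u)-\Delta u+\nabla p=\rho\,Tg,\qquad\nabla\cdot u=0,
\label{u}
\end{align}
with $\partial_\nu T=0$ and $u=0$ on $\partial D$, such that $0<T<1$,
$\nabla T\in L^2(D)$, $u\in H^1(D)$, and
\be
\lim_{x\to+\infty}T=0,\qquad\lim_{x\to-\infty}T=T_->0
\ee
uniformly in $y$, where $T_-$ is a constant.

If $g=\pm e_1$, the planar front with $u=0$ is a solution. For other directions
of gravity, existence has been studied for ignition reactions. In two
dimensions it was proved by Berestycki, Constantin and Ryzhik \cite{BCR} for
stress-free walls, and by Constantin, Lewicka and Ryzhik \cite{CLR} for no-slip
walls; see \cite{Hen} for periodic strips. Lewicka \cite{Lew} treated the
Stokes case $\sigma=0$ in higher dimensions. For $n=3$ and $\sigma>0$, Lewicka
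and Mucha \cite{LM} obtained fronts provided that the channel is thin relative
to the Rayleigh and Prandtl numbers. The general three-dimensional problem was
left open.

The obstacle is the a priori bound on $c$. Energy estimates give
$\norm{\nabla u}_2^2\lesssim 1+c$, and the maximum principle gives
$c\lesssim1+\norm u_\infty$. In three dimensions, the convective term makes the
resulting estimate of $\norm u_\infty$ linear in $c$. These inequalities then
bound $c$ only if a constant is small.

Our approach comes from the theory of passive fronts. For a prescribed
space-time periodic shear flow, Nolen and Xin \cite{NX}, following
\cite{BN,BH}, expressed the minimal KPP speed as
$\inf_{\lam>0}\mu(\lam)/\lam$, where $\mu(\lam)$ is a principal eigenvalue, and
read off enhancement laws from this formula. Our flow is neither prescribed nor
periodic, but one half of the formula survives. We construct fronts for which
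\be
c\le\inf_{\lam>0}\frac{\mu(\lam)}{\lam}
\le2\sqrt{M\big(1+C\norm{\nabla u}_2^2\big)},\label{var}
\ee
where $\mu(\lam)$ is the top of the spectrum of $\Delta+\lam^2+\lam u_1+M$ in
$D$ with Neumann conditions. The sup norm of $u$ has disappeared, and the right
side is of order $\sqrt c$ for large $c$. The same computation on finite
cylinders bounds $c$ with no smallness assumption, and gives existence for all
$\Omega$, $\sigma$, $\rho$ and $g$.

We next consider horizontal channels, $g\cdot e_1=0$. For a KPP type reaction,
let $c^*$ be the infimum of the speeds of all fronts. When $\sigma=0$, we prove
\be
C^{-1}\sqrt\rho\le c^*\le C\sqrt\rho,\qquad\rho\ge1.\label{law}
\ee
Square root growth has been observed in computations of chemical fronts in
horizontal layers \cite{RGMD}. The earlier rigorous estimates, such as those in
\cite{BCR,CKR}, give upper bounds quadratic in $\rho$. We know of no previous
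lower bound that grows with $\rho$, except for a one-dimensional Burgers type
model \cite{BrH}. When $\sigma>0$ and $f(s)$ is comparable to $s(1-s)$, we show
that $c^*\ge C^{-1}\sqrt{\log\rho}$.

Two questions are not decided here. For ignition reactions we obtain, as in the
works above, the alternative $T_-\in(0,\theta]\cup\{1\}$, and we do not exclude
the first case. For $\sigma>0$, we do not identify the growth rate of $c^*$.

Section 2 contains the existence proof. Section 3 establishes (\ref{var}).
Section 4 proves the law (\ref{law}), and section 5 treats speed enhancement at
finite Prandtl number.

\section{Existence of Fronts and Properties}

The result of this section is:

\begin{theo}[Existence]\label{exist}
For every $\Omega$, $\sigma\ge0$, $\rho\ge0$, $g$ and $f$ as above, there is a
front, and $f(T)\not\equiv0$. If $\theta=0$, then $T_-=1$. If $\theta>0$, then
$T_-\in(0,\theta]\cup\{1\}$. If $\rho>0$ and $g\ne\pm e_1$, then $T$ is not a
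function of $x$ alone.
\end{theo}

After some preliminary estimates, we solve the problem in finite cylinders by a
degree argument and pass to the limit. This scheme goes back to \cite{BNS} and
is the one used in \cite{BCR,LM}. The new step is the speed bound in Lemma
\ref{apriori}.

\subsection{Energy and Eigenvalue Estimates}

We write $\norm\cdot$ for the $L^2$ norm, $\bar\phi(x)$ for the mean of
$\phi(x,\cdot)$ over $\Omega$, and $Q_j=(j,j+1)\times\Omega$. For an interval
$I$ of length at least one, possibly unbounded, $V(I)$ is the space of
divergence free fields in $H^1_0(I\times\Omega)$. Each $u\in V(I)$ has zero
flux, $\bar u_1\equiv0$, and
\[
\norm u_q\le C\norm{\nabla u},\qquad2\le q\le6,
\]
with $C=C(\Omega)$. Smooth compactly supported fields are dense in $V(I)$
\cite[Ch.~III]{Gal}. The weak form of (\ref{u}) is
\be
\int\nabla u:\nabla v+\sigma\int\big(c\,u\cdot v_x-u\otimes u:\nabla v\big)
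=\rho\int T\,g\cdot v\label{weak}
\ee
for all $v\in V(I)$ with bounded support.

We use the standard local regularity theory \cite{Gal,LU}. A weak solution of
(\ref{T})-(\ref{u}) with $0\le T\le1$ and $u\in V(I)$ is $C^{2,\alpha}$ up to
the lateral boundary, away from the ends of $I$. The bounds depend on the
solution only through $|c|$ and $\norm{\nabla u}$. In particular, if $I=\R$ and
$\nabla T\in L^2$, then $\nabla T$, $u$, $\nabla u$ and $\nabla^2u$ tend to
zero uniformly as $|x|\to\infty$.

\begin{lem}\label{basic}
There are constants $C_0,C_1$, depending only on $\Omega$, such that the
following hold for $u\in V(I)$.

(a) If (\ref{weak}) holds with $T$ bounded and $\nabla T\in L^2$, then
$\norm{\nabla u}\le C_0\rho\norm{\nabla T}$.

(b) For $\lam\in\R$ and $\phi\in H^1(I\times\Omega)$,
\[
\lam\int u_1\phi^2-\int|\nabla\phi|^2\le C_1\lam^2\norm{\nabla u}^2\int\phi^2 .
\]
\end{lem}

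\nit{\it Proof:} Let $z=g\cdot(0,y)$. For a test field $v$, zero flux and
incompressibility give
\[
\int T\,g\cdot v=g_1\int(T-\bar T)v_1-\int z\,v\cdot\nabla T
\le C_0\norm{\nabla T}\norm{\nabla v}.
\]
Let $v\to u$ in (\ref{weak}). The terms containing $\sigma$ vanish in the
limit, and (a) follows.

For (b), zero flux gives
\[
\Big|\int u_1\phi^2\Big|=\Big|\int u_1(\phi-\bar\phi)(\phi+\bar\phi)\Big|
\le2\norm u_3\norm{\phi-\bar\phi}_6\norm\phi .
\]
By the Poincar\'e and Sobolev inequalities,
$\norm{\phi-\bar\phi}_6\le C\norm{\nabla\phi}$. Now apply Young's inequality.
\qed

\begin{lem}\label{ident}
Every front satisfies $f(T_-)=0$ and, for $\psi\in C^1[0,1]$,
\be
\int_D\psi'(T)|\nabla T|^2+c|\Omega|\int_0^{T_-}\psi=\int_Df(T)\psi(T).
\label{psi}
\ee
In particular,
\be
\norm{\nabla T}^2\le\int_Df(T)=c|\Omega|T_-,\qquad
\norm{\nabla u}^2\le C_0^2|\Omega|\rho^2c .\label{global}
\ee
If $T_-=1$, then $c\ge\int_0^1\sqrt f$.
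\end{lem}

\nit{\it Proof:} The constant $T_-$ is a limit of translates of $T$, so it
solves (\ref{T}), and $f(T_-)=0$. To get (\ref{psi}), multiply (\ref{T}) by
$\psi(T)$, integrate over $|x|<R$ and let $R\to\infty$. The choices $\psi=1$
and $\psi(s)=s$, with Lemma \ref{basic}(a), give (\ref{global}).

If $T$ goes from $1$ to $0$ along each line parallel to the axis, then, as in
\cite{CKOR},
\be
|\Omega|\int_0^1\sqrt f\le\int\sqrt{f(T)}\,|T_x|
\le\Big(\int f(T)\Big)^{1/2}\norm{\nabla T}.\label{ckor}
\ee
With (\ref{global}) this proves the last claim. \qed

\subsection{The Problem in a Finite Cylinder}

Extend $f$ by zero outside $[0,1]$. Let $k(x)\equiv1$ if $\theta=0$, and let
$k$ be the indicator function of $\{x<0\}$ if $\theta>0$. Fix $s\in(0,1/2]$ and
an integer $a\ge3$, and put $D_a=(-a,a)\times\Omega$. For a parameter
$t\in[0,1]$, we look for $c\in\R$, $T\in H^1(D_a)$ and $u\in V(-a,a)$ such that
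\be
\begin{split}
&b\cdot\nabla T-\Delta T=t\,k(x)f(T),\qquad b=-ce_1+tu,\\
&T(-a,\cdot)=1,\qquad T(a,\cdot)=0,\qquad\int_0^1\bar T\,dx=s,
\end{split}\label{Pa}
\ee
with Neumann conditions on the lateral boundary, and such that (\ref{weak})
holds with $(\sigma,\rho)$ replaced by $(t\sigma,t\rho)$.

If $S\in H^1(D_a)$ vanishes at both ends, then $\int Sb\cdot\nabla S=0$.
Testing with $(T-1)_+$ and $(-T)_+$ therefore shows that $0\le T\le1$.

\begin{lem}[Speed bound]\label{apriori}
There are $C_*=C_*(\Omega,\rho,f)$ and $a_0=a_0(\Omega,\rho,f,s)$ such that for
$a\ge a_0$ and $t\in[0,1]$, every solution satisfies
$|c|+\norm{\nabla T}+\norm{\nabla u}\le C_*$.
\end{lem}

\nit{\it Proof:} Constants here depend only on $\Omega,\rho,f$. Test (\ref{Pa})
with $T-\zeta$, where $\zeta=\min(1,a-x)$. The drift term equals
$\int(T-\zeta)b_1\zeta'$, and the reaction term is nonpositive for $x<a-1$.
Hence
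\[
\norm{\nabla T}^2\le C\big(1+|c|+\norm u+\norm{\nabla T}\big).
\]
By Lemma \ref{basic}(a),
\be
\norm{\nabla T}^2+\norm{\nabla u}^2\le C_2(1+|c|).\label{C2}
\ee

Now let $0<\lam\le1$, $S=T-(1-a-x)_+$ and $\phi=e^{\lam x}S$. Since $S$
vanishes at both ends,
\[
\int\nabla S\cdot\nabla(e^{2\lam x}S)+\int e^{2\lam x}S\,b\cdot\nabla S
=\int|\nabla\phi|^2+\int(c\lam-\lam^2-t\lam u_1)\phi^2 .
\]
Test (\ref{Pa}) with $e^{2\lam x}S$. For $x>1-a$ we have $S=T$, and the
reaction contributes at most $M\int\phi^2$. The remaining terms are integrals
over $Q_{-a}$, and by (\ref{C2}) they are at most $C(1+|c|)e^{-2\lam a}$. Lemma
\ref{basic}(b) and (\ref{C2}) give
\be
\big[c\lam-\lam^2-M-C_1C_2\lam^2(1+|c|)\big]\int\phi^2
\le C(1+|c|)e^{-2\lam a}.\label{key}
\ee
Choose $\lam=\min\{1,(2C_1C_2)^{-1}\}$ and $c_1=4(M+2)/\lam$. If $c\ge c_1$,
the bracket is at least $c\lam/2-M-2\ge c\lam/4$. The normalization gives
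$\int\phi^2\ge s^2|\Omega|$. So (\ref{key}) implies
$\lam s^2|\Omega|\le8Ce^{-2\lam a}$, which is false for large $a$. Thus
$c<c_1$.

The function $1-T(-x,y)$ solves a problem of the same form, with speed $-c$,
the reflected flow, and a bounded nonpositive reaction term. Its mean over
$Q_{-1}$ is $1-s\ge s$. The same argument gives $-c<c_1$ for large $a$, and
(\ref{C2}) completes the proof. \qed

\begin{lem}\label{degree}
For $a\ge a_0$, the problem has a solution with $t=1$.
\end{lem}

\nit{\it Proof:} Let $(c,T,u)\in X=\R\times L^2(D_a)\times V(-a,a)$. By the
Lax-Milgram theorem, there is a unique $Z\in H^1(D_a)$ solving
$b\cdot\nabla Z-\Delta Z=tkf(T)$ with the boundary conditions of (\ref{Pa}).
Let $w\in V(-a,a)$ solve
\[
\int\nabla w:\nabla v=t\rho\int Tg\cdot v
-t\sigma\int(c\,u\cdot v_x-u\otimes u:\nabla v),\qquad v\in V(-a,a).
\]
Define
\[
{\cal K}_t(c,T,u)=\Big(c-s+\int_0^1\bar Z\,dx,\ Z,\ w\Big).
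\]
This map is continuous and compact on $[0,1]\times X$, because $H^1(D_a)$
embeds compactly in $L^4(D_a)$. Its fixed points are the solutions of our
problem, and they are bounded by Lemma \ref{apriori}.

At $t=0$ we have $w=0$, and $Z=Z_c(x)$ solves $Z''+cZ'=0$ with $Z(-a)=1$,
$Z(a)=0$. Deform the second component $Z_c$ linearly to zero. The
Leray-Schauder degree of $I-{\cal K}_0$ in a large ball then equals the degree
of the real function $c\mapsto s-\int_0^1Z_c\,dx$. This function tends to
$s-1<0$ as $c\to-\infty$ and to $s>0$ as $c\to+\infty$. So the degree is one,
and ${\cal K}_1$ has a fixed point. \qed

\subsection{Passage to the Infinite Cylinder}

\nit{\it Proof of Theorem \ref{exist}:} Let $(c_a,T_a,u_a)$ be given by Lemma
\ref{degree}. The drifts are locally bounded in $L^6$. Hence the functions
$T_a$ are H\"older continuous away from the ends, with bounds independent of
$a\ge a_0$ and of $s$.

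If $\theta=0$, take $s=1/2$. If $\theta>0$, take $s$ so small that the
normalization and the H\"older bound force $T_a\le\theta$ on $Q_0$. The maximum
principle then gives $T_a\le\theta$ for all $x\ge0$. In both cases,
$kf(T_a)=f(T_a)$.

Since $f\ge0$, the minimum principle on $(-a,x)\times\Omega$ shows that
\be
x\mapsto\min_yT_a(x,y)\quad\text{is nonincreasing.}\label{mono}
\ee
Along a sequence $a\to\infty$ we have $c_a\to c$, $T_a\to T$ locally uniformly,
and $u_a\to u$ weakly in $H^1$ and strongly in $L^4_{loc}$. The limit solves
(\ref{T})-(\ref{u}), with $\nabla T\in L^2$, $u\in V(\R)$ and
$\int_0^1\bar T=s$. As $\nabla T\to0$ at infinity, (\ref{mono}) implies that
$T$ has constant limits $T_-\ge T_+$ as $x\to\mp\infty$. As in Lemma
\ref{ident},
\be
f(T_\pm)=0,\qquad c|\Omega|(T_--T_+)=\int_Df(T).\label{jump}
\ee

Suppose $\theta=0$. Then $T$ takes the value $1/2$, so the integral in
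(\ref{jump}) is positive. It follows that $T_-=1$, $T_+=0$ and $c>0$.

Suppose $\theta>0$. The heat flux
\[
J_a(x)=\int_\Omega\big(u_{a,1}T_a-c_aT_a-\partial_xT_a\big)\,dy
\]
satisfies $J_a'=\int_\Omega f(T_a)\,dy$. Thus $\bar T_a\in C^1[-a,a]$, and
$J_a$ is constant on $[0,a]$. Since $\bar T_a'(\pm a)\le0$, we have
$J_a(a)\ge0$ and $J_a(-a)\ge-c_a|\Omega|$. The constants $J_a(a)$ converge to
the heat flux of $T$ in $x>0$, which equals $-cT_+|\Omega|$. Hence
\[
cT_+\le0,\qquad\limsup_{a\to\infty}\int_{D_a}f(T_a)\le c|\Omega|(1-T_+).
\]
By (\ref{ckor}) and Lemma \ref{apriori}, the integrals on the left are bounded
away from zero. So $c>0$, and then $T_+=0$.

In both cases, the strong maximum principle and the Hopf lemma give $0<T<1$ on
$\overline D$, and (\ref{mono}) gives $T_->0$. We have found a front. The
claims about $f(T)$ and $T_-$ follow from (\ref{jump}).

Finally, suppose that $T=T(x)$. Averaging (\ref{T}) over $\Omega$ gives
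$T''+cT'+f(T)=0$, and so $u_1T'=0$. The function $e^{cx}T'$ is nonincreasing
and vanishes at $-\infty$. A zero of $T'$ would therefore make $T$ constant on
a half line, and hence everywhere. So $u_1\equiv0$. The first component of
(\ref{u}) becomes $p_x=\rho g_1T$, and $\nabla_yp$ is independent of $x$.
Letting $x\to\pm\infty$ in the other components, we find
$\rho T_-(g-g_1e_1)=0$. Thus $\rho=0$ or $g=\pm e_1$. \qed

\section{Variational Bound on the Speed}

For a front and $\lam>0$, define the generalized principal eigenvalue
\be
\mu(\lam)=\sup_{\phi\in H^1(D),\ \norm\phi=1}\
\int_D(\lam^2+\lam u_1+M)\phi^2-|\nabla\phi|^2 .
\ee
The zero order coefficient is the one in \cite{NX}, with $u_1$ in place of the
shear. The first order terms are absent because an incompressible drift is
antisymmetric, a fact also used for periodic flows in \cite{BHN}.

\begin{theo}\label{varthm}
The front constructed in Theorem \ref{exist} satisfies (\ref{var}), and
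\be
c\le2\sqrt M+CM\rho^2,\label{quad}
\ee
where $C$ depends only on $\Omega$.
\end{theo}

For KPP type reactions, such a bound cannot hold for all fronts: already for
$\rho=0$ there are arbitrarily fast fronts with slowly decaying tails. We first
show that our construction does not produce such tails.

\begin{lem}[Exponential decay]\label{decay}
For the front constructed in Theorem \ref{exist}, if $\lam>0$ and
$c\lam>\lam^2+M$, then $e^{\lam x}T\in H^1(D)$.
\end{lem}

\nit{\it Proof:} We claim that, along the sequence used in the construction,
\be
\lim_{R\to\infty}\ \limsup_{a\to\infty}\ \max_{R\le j<a}\norm{u_a}_{L^3(Q_j)}=0 .
\label{small}
\ee
If not, there are integers $j_i\to\infty$ and $a_i>j_i$ such that the solutions
$(T_{a_i},u_{a_i})$, translated by $j_i$, converge to a solution
$(T^\infty,u^\infty)$ on a cylinder or half cylinder $I\times\Omega$, with
$0\ne u^\infty\in V(I)$. By (\ref{mono}),
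$\min_yT^\infty(x,y)\le\min_yT(R,y)$ for every $x$ and $R$. So this minimum is
zero, and $T^\infty\equiv0$ by the strong maximum principle and the Hopf lemma.
Lemma \ref{basic}(a) then gives $u^\infty=0$, a contradiction.

Let $\zeta(x)$ be a smooth cutoff, zero for $x\le R$ and one for $x\ge R+1$.
Put $\phi=\zeta e^{\lam x}T_a$, and test (\ref{Pa}) with
$\zeta^2e^{2\lam x}T_a$. We obtain
\[
\int|\nabla\phi|^2+(c_a\lam-\lam^2-M)\int\phi^2\le\lam\int|u_a|\phi^2+C_R,
\]
where $C_R$ bounds the terms containing $\zeta'$, uniformly in $a$. On each
cell,
\[
\int_{Q_j}|u_a|\phi^2\le C\norm{u_a}_{L^3(Q_j)}\norm\phi_{H^1(Q_j)}^2 .
\]
By (\ref{small}), we can fix an integer $R$ so that the flow term is absorbed
by the left side for all large $a$. Then $\phi$ is bounded in $H^1$, and we let
$a\to\infty$. \qed

\nit{\it Proof of Theorem \ref{varthm}:} Slowly varying test functions
$\phi(x)$ show that $\mu(\lam)\ge\lam^2+M$, since $\bar u_1=0$. So
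$c\lam\le\mu(\lam)$ whenever $c\lam\le\lam^2+M$. For any other $\lam>0$, the
function $\phi=e^{\lam x}T$ lies in $H^1(D)$. Testing (\ref{T}) with
$e^{2\lam x}T$ gives
\[
c\lam\int\phi^2\le\int(\lam^2+\lam u_1+M)\phi^2-|\nabla\phi|^2
\le\mu(\lam)\int\phi^2 .
\]
Thus $c\le\mu(\lam)/\lam$ for all $\lam>0$. By Lemma \ref{basic}(b),
\[
\mu(\lam)\le M+\lam^2\big(1+C_1\norm{\nabla u}^2\big),
\]
and minimizing over $\lam$ proves (\ref{var}). With (\ref{global}) we get
$c^2\le4M+4C_0^2C_1|\Omega|M\rho^2c$, which implies (\ref{quad}). \qed

\section{The Square Root Law in Horizontal Channels}

In the rest of the paper $g\cdot e_1=0$, so that the height $z=g\cdot(0,y)$ is
bounded and $\nabla z=g$. In this section, constants $C$ depend only on
$\Omega$ and $f$.

\begin{theo}\label{sqrt}
Let $\sigma=0$ and $\rho\ge1$.

(i) Every front with $T_-=1$ has speed $c\ge C^{-1}\sqrt\rho$.

(ii) The front constructed in Theorem \ref{exist} has speed $c\le C\sqrt\rho$.

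\nit In particular, (\ref{law}) holds for every reaction of KPP type.
\end{theo}

The proof combines two facts. Viscous dissipation is limited by the potential
energy that reaction and diffusion supply. On the other hand, a horizontal
variation of temperature forces dissipation. Both will be measured on a long
scale $1/\lam$.

\subsection{Local Energy Balance}

For $\lam>0$, $\xi\in\R$ and a function $q$ on $D$, set
\[
W(x)=\frac1{\cosh(2\lam(x-\xi))},\qquad\av q=\av q(\xi)=\lam\int_DWq .
\]
Then $|W'|\le2\lam W$, $|W''|\le4\lam^2W$ and $\av1=\pi|\Omega|/2$.
Integrations by parts against $W$ are justified by truncation, since $W$ decays
exponentially. The next lemma allows $\sigma>0$, for use in section 5.

\begin{lem}\label{energy}
There is $\lam_0=\lam_0(\Omega)\in(0,1]$ such that for $\lam\le\lam_0$,
$\sigma\ge0$ and every front,
\[
\begin{split}
\av{|\nabla u|^2}\le{}&C\rho\,\av{|\nabla T|+f(T)+\lam cT}
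+C\rho^2\lam^2\av{T^2}\\
&+C\sigma\lam^2\big(c\norm{\nabla u}^2+\norm{\nabla u}^3\big).
\end{split}
\]
\end{lem}

\nit{\it Proof:} Let ${\cal B}$ be the Bogovskii operator of $\Omega$. It is a
bounded linear map from mean zero functions in $L^2(\Omega)$ to
$H^1_0(\Omega)^{n-1}$, with $\nabla_y\cdot{\cal B}q=q$ \cite[Ch.~III]{Gal}. Put
\[
w=\big(0,\,W'(x)\,{\cal B}u_1(x,\cdot)\big),\qquad v=Wu-w .
\]
Then $v\in V(\R)$, and on each cross section
\[
\norm w_{L^2(\Omega)}+\norm{\nabla w}_{L^2(\Omega)}
\le C\lam W\norm{\nabla u}_{L^2(\Omega)} .
\]
Use $v$ in (\ref{weak}). The viscous term is at least
$(1-C\lam)\int W|\nabla u|^2$. The integral multiplied by $\sigma$ is bounded
in absolute value by
\[
\frac12\Big|\int W'(c-u_1)|u|^2\Big|+\big(c\norm u+\norm u_4^2\big)\norm{\nabla w}
\le C\lam\big(c\norm{\nabla u}^2+\norm{\nabla u}^3\big).
\]
To treat the work of buoyancy, multiply (\ref{T}) by $zW$ and integrate:
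\[
\int WT\,g\cdot u=\int W\big(g\cdot\nabla T-zf(T)\big)
+\int zW'\,(cT-u_1T+T_x).
\]
It follows that
\[
\begin{split}
\rho\int Tg\cdot v\le{}&C\rho\int W\big(|\nabla T|+f(T)+\lam cT\big)\\
&+C\rho\lam\Big(\int WT^2\Big)^{1/2}\Big(\int W|\nabla u|^2\Big)^{1/2}.
\end{split}
\]
Take $\lam_0$ small, apply Young's inequality, and multiply by $\lam$. \qed

For the rest of this section, $\sigma=0$. Fix $K=2M+2$ and $\eps=1/27$, and
assume that
\be
\lam\le\lam_0,\qquad\lam c\le K,\qquad\kappa:=\frac1{\lam\sqrt\rho}\ge1.
\label{range}
\ee
Define the following functions of $\xi$:
\[
m=\av T,\qquad E=\rho^{-1}\av{|\nabla u|^2},\qquad F=\av{|\nabla T|^2/T}.
\]
Note that $0<m\le C$ and $|m'|\le2\lam m$.

\begin{lem}\label{entropy}
Under (\ref{range}), every front satisfies $E+F\le Cm^{1-\eps}$.
\end{lem}

\nit{\it Proof:} Since $|\nabla T|\le T+|\nabla T|^2/T$ and $f(T)\le MT$, Lemma
\ref{energy} gives $E\le C(F+m)$. The function $\Psi=T-T\log T$ satisfies the
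Neumann condition, and
\[
-c\Psi_x+u\cdot\nabla\Psi-\Delta\Psi=\frac{|\nabla T|^2}T-f(T)\log T
\ge\frac{|\nabla T|^2}T .
\]
Integrate against $\lam W$, moving all derivatives onto $W$. Using
$0\le\Psi\le CT^{1-\eps}$, $\Psi^2\le CT$ and Jensen's inequality, we find
\[
F\le C\av\Psi+C\lam\av{|u|\Psi}\le Cm^{1-\eps}+C\lam\sqrt{\rho Em}.
\]
In particular $F$ is finite. As $\lam\sqrt\rho\le1$, the last term is at most
$C\sqrt{(F+m)m}\le F/2+Cm$, and the lemma follows. \qed

\subsection{Slow Variation of the Temperature}

For $h\in C_c^\infty(\Omega)$ and $\chi\in C_c^\infty(\R)$, the field
\be
v=\chi(x)\,(g\cdot\nabla h)\,e_1-\chi'(x)\,h(y)\,g\label{roll}
\ee
is divergence free, and $g\cdot v=-\chi'h$. Fix a nonnegative
$\eta\in C_c^\infty(-1,2)$ with $\eta=1$ on $[0,1]$, and let
\[
\tau(\xi)=\int_DT(x,y)\,\eta(x-\xi)\,h(y).
\]

\begin{lem}\label{slow}
Under (\ref{range}), if $|\xi-\xi'|\le1/\lam$, then
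\be
|\tau(\xi)-\tau(\xi')|\le C\norm h_{C^2}\,\kappa\,m(\xi)^{1/3}
\big(\lam|\xi-\xi'|\big)^{1/2}.\label{holder}
\ee
Moreover, for every integer $j$,
\be
\int_{Q_j}T^2\le C\kappa^{2/9}\,m(j)^{2\eps}
\int_{Q_j}\Big(T+\frac{|\nabla T|^2}T\Big).\label{cell}
\ee
\end{lem}

\nit{\it Proof:} Use (\ref{roll}) in (\ref{weak}), with $\chi=\eta(\cdot-\xi)$.
This gives
\[
\rho|\tau'(\xi)|\le C\norm h_{C^2}
\norm{\nabla u}_{L^2((\xi-1,\xi+2)\times\Omega)} .
\]
By the Cauchy-Schwarz inequality,
\[
|\tau(\xi)-\tau(\xi')|\le C\norm h_{C^2}\,\rho^{-1}|\xi-\xi'|^{1/2}
\big(\rho E(\xi)/\lam\big)^{1/2}.
\]
Lemma \ref{entropy} gives $\sqrt E\le Cm^{1/3}$, and (\ref{holder}) follows.

For $\delta\in(0,1]$, choose $0\le h\le1$ with $h=1$ outside the
$\delta$-neighborhood of $\partial\Omega$ and $\norm h_{C^2}\le C\delta^{-2}$.
The mean of $\tau$ over $[j,j+1/\lam]$ is at most $Cm(j)$. Since $T\le1$,
(\ref{holder}) yields
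\[
\int_{Q_j}T\le C\delta+\tau(j)\le C\delta+C\delta^{-2}\kappa\,m(j)^{1/3}.
\]
Taking $\delta=\kappa^{1/3}m(j)^{1/9}$, we get
$\int_{Q_j}T\le C\kappa^{1/3}m(j)^{1/9}$. If this value of $\delta$ exceeds
one, the bound is trivial. Finally,
\[
\int_{Q_j}T^2\le\int_{Q_j}T^{5/3}
\le\Big(\int_{Q_j}T\Big)^{2/3}\norm{\sqrt T}_{L^6(Q_j)}^2,
\]
and the Sobolev inequality for $\sqrt T$ gives (\ref{cell}). \qed

\subsection{The Lower Bound}

We use a simple consequence of the Poincar\'e inequality. Let $Q$ be a section
of $D$ of fixed length, and let ${\cal J}\subset(\theta,1)$ be a fixed compact
interval. Suppose that a fixed weighted mean of $T$ over $Q$, or its mean over
a cross section of $Q$, has a value $r\in{\cal J}$. Then
\be
\int_Q\big(f(T)+|\nabla T|^2\big)\ge C^{-1}.\label{cost}
\ee
Indeed, $\norm{T-r}_{L^2(Q)}\le C\norm{\nabla T}_{L^2(Q)}$. If the right side
is small, then $\int_Qf(T)$ is close to $|Q|f(r)$.

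\medskip
\nit{\it Proof of Theorem \ref{sqrt}(i):} Since $c\ge\int_0^1\sqrt f$, we may
assume that $\rho$ is large. We may also assume that $c\le\sqrt\rho$. Then
(\ref{range}) holds with $\lam=\rho^{-1/2}$ and $\kappa=1$.

Fix $h\ge0$ with $\int_D\eta h=1$, so that $\tau(-\infty)=1$ and
$\tau(+\infty)=0$. Fix ${\cal J}$ of positive length. At some point, $\tau$
equals the midpoint of ${\cal J}$. By (\ref{holder}), it stays in ${\cal J}$ on
an interval of length at least $\sqrt\rho/C$. Sum (\ref{cost}) over disjoint
sections of length three along this interval. By (\ref{global}), we get
$2c|\Omega|\ge\sqrt\rho/C$. \qed

\subsection{The Upper Bound}

\nit{\it Proof of Theorem \ref{sqrt}(ii):} We may assume that $c\ge K\sqrt\rho$
and $c\ge K/\lam_0$. Then (\ref{range}) holds with
\[
\lam=K/c,\qquad\kappa=c/(K\sqrt\rho).
\]
Let $\omega=e^{\lam x}$. Since $2\lam c=4M+4>4\lam^2+M$, Lemma \ref{decay}
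gives $e^{2\lam x}T\in L^2(D)$. So $N=\int_DT\omega$ is finite and positive.
Integrating (\ref{T}) against $\omega$, we obtain
\[
(c\lam-\lam^2-M)N\le\lam\int_Du_1T\omega .
\]
This is the $L^1$ version of the eigenvalue inequality in section 3. As
$\lam^2+M\le K/2$, it gives
\be
\frac c2N\le\int_D|u|T\omega
\le\Big(\int_D|u|^2\omega m^\eps\Big)^{1/2}
\Big(\int_DT^2\omega m^{-\eps}\Big)^{1/2},\label{main}
\ee
where $m=m(x)$.

The functions $\omega$ and $m$ change by bounded factors over distances
$1/\lam$. Also, $W$ decays at the rate $2\lam>\lam$. Fubini's theorem therefore
gives, for $q\ge0$,
\[
\int_Dq\,\omega m^\eps\le C\int_\R\av q\,\omega m^\eps\,d\xi,\qquad
\int_\R m\,\omega\,d\xi\le CN .
\]
By the Poincar\'e inequality in $\Omega$ and Lemma \ref{entropy},
\[
\int_D|u|^2\omega m^\eps\le C\rho\int_\R E\,\omega m^\eps\,d\xi\le C\rho N .
\]
By (\ref{cell}) and Lemma \ref{entropy},
\[
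\begin{split}
\int_DT^2\omega m^{-\eps}
&\le C\kappa^{2/9}\int_D\Big(T+\frac{|\nabla T|^2}T\Big)\omega m^\eps\\
&\le C\kappa^{2/9}\int_\R(m+F)\,\omega m^\eps\,d\xi\le C\kappa^{2/9}N .
\end{split}
\]
Now (\ref{main}) gives $c\le C\sqrt\rho\,\kappa^{1/9}$, that is,
$\kappa\le C\kappa^{1/9}$. Hence $\kappa\le C$ and $c\le C\sqrt\rho$. \qed

\section{Speed Enhancement at Finite Prandtl Number}

When $\sigma>0$, inertial stresses may balance a horizontal temperature
gradient, and the proof of Lemma \ref{slow} no longer applies. We reduce their
contribution by moving the test field (\ref{roll}) toward the wall, using the
logarithmic cutoff of Hopf (see \cite{Gal}). Constants may now depend on
$\sigma$.

\begin{theo}\label{log}
Let $g\cdot e_1=0$ and $\sigma>0$. Suppose that $f(s)\ge k_0s(1-s)$ on $[0,1]$
for some $k_0>0$. Then for $\rho\ge2$, every front has speed
$c\ge C^{-1}\sqrt{\log\rho}$.
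\end{theo}

\nit{\it Proof:} Here $T_-=1$, so $c\ge\int_0^1\sqrt f$. We may assume that
$\rho$ is large and that $c\le\log\rho$. By (\ref{global}),
$\norm{\nabla u}^2\le C\rho^3$ and $\int_DT(1-T)\le Cc$.

First we bound the dissipation. Let $\lam=\rho^{-5}$ and
$P(s)=(s+\lam)(1-s+\lam)$. Apply (\ref{psi}) with $\psi(s)=\int_0^sdr/P(r)$,
which lies between $0$ and $C\log\rho$. This gives
\[
\int_D\frac{|\nabla T|^2}{P(T)}\le Cc\log\rho .
\]
Also $\int WP(T)\le\int T(1-T)+2\lam\int W\le Cc$. Hence
$\int W|\nabla T|\le Cc\sqrt{\log\rho}$. Lemma \ref{energy}, divided by $\lam$,
now shows that for every $\xi$,
\be
\int_{|x-\xi|<\rho^5}|\nabla u|^2
\le C\rho c\sqrt{\log\rho}+C\lam\rho^{9/2}\le C\rho c\sqrt{\log\rho}.
\label{diss}
\ee

Next we locate a transition. Let $A=\{x:\ 0.1\le\bar T(x)\le0.9\}$. By
(\ref{cost}) and (\ref{global}), $A$ is covered by at most $Cc$ intervals of
length four. Put $L=\sqrt\rho$. The closed $L$-neighborhood of $A$ is a finite
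union of disjoint intervals, each of length at most $CcL$. Since $\bar T$ is
continuous and goes from $1$ to $0$, one of them, $[\alpha,\beta]$, satisfies
\[
\bar T>0.9\ \text{ on }(\alpha,\alpha+L),\qquad
\bar T<0.1\ \text{ on }(\beta-L,\beta).
\]
Let $\chi$ be smooth and supported in $[\alpha,\beta]$. Let it increase to one
on the first of these intervals, equal one between them, and decrease on the
second, with $|\chi'|\le C/L$ and $|\chi''|\le C/L^2$.

Let $d(y)$ be the distance to $\partial\Omega$. Fix $d_0>0$ so small that $d$
is smooth in $\{d<2d_0\}$ and $|\{d<d_0\}|\le0.1|\Omega|$. Let $H$ be smooth
and nondecreasing, with $H=0$ on $(-\infty,0]$ and $H=1$ on $[1,\infty)$. Set
\[
h(y)=H\left(\frac{\log(\rho^{1/10}d(y))}{\log(\rho^{1/10}d_0)}\right).
\]
Then $\int_DTh\chi'\ge0.7|\Omega|$. The field $v$ in (\ref{roll}) vanishes for
$d<\rho^{-1/10}$, and on its support
\[
|\nabla v|\le\frac C{d^2\log\rho}\le C\rho^{1/5}.
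\]

Use $v$ in (\ref{weak}), and write $G=\int_{\alpha<x<\beta}|\nabla u|^2$. We
bound the linear terms by the Cauchy-Schwarz inequality. For the quadratic term
we use Hardy's inequality $\int_\Omega|u|^2/d^2\le C\int_\Omega|\nabla_yu|^2$.
The result is
\[
0.7|\Omega|\rho\le C(1+c)\,\rho^{1/5}(cL)^{1/2}G^{1/2}+\frac{CG}{\log\rho}.
\]
By (\ref{diss}), $G\le C\rho c\sqrt{\log\rho}$. The first term on the right is
thus $O(\rho^{19/20}\log^3\rho)=o(\rho)$. For large $\rho$ we conclude that
$\rho\le C\rho c/\sqrt{\log\rho}$, which proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{BCR} H. Berestycki, P. Constantin, L. Ryzhik,
{\em Non-planar fronts in Boussinesq reactive flows},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 23 (2006), pp. 407-437.

\bibitem{BH} H. Berestycki, F. Hamel,
{\em Front propagation in periodic excitable media},
Comm. Pure Appl. Math., 55 (2002), pp. 949-1032.

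\bibitem{BHN} H. Berestycki, F. Hamel, N. Nadirashvili,
{\em Elliptic eigenvalue problems with large drift and applications to
nonlinear propagation phenomena}, Comm. Math. Phys., 253 (2005), pp. 451-480.

\bibitem{BNS} H. Berestycki, B. Nicolaenko, B. Scheurer,
{\em Traveling wave solutions to combustion models and their singular limits},
SIAM J. Math. Anal., 16 (1985), pp. 1207-1242.

\bibitem{BN} H. Berestycki, L. Nirenberg,
{\em Travelling fronts in cylinders},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 9 (1992), pp. 497-572.

\bibitem{BrH} J. Bramburger, C. Henderson,
{\em The speed of traveling waves in a FKPP-Burgers system},
Arch. Ration. Mech. Anal., 241 (2021), pp. 643-681.

\bibitem{CKOR} P. Constantin, A. Kiselev, A. Oberman, L. Ryzhik,
{\em Bulk burning rate in passive-reactive diffusion},
Arch. Ration. Mech. Anal., 154 (2000), pp. 53-91.

\bibitem{CKR} P. Constantin, A. Kiselev, L. Ryzhik,
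{\em Fronts in reactive convection: bounds, stability, and instability},
Comm. Pure Appl. Math., 56 (2003), pp. 1781-1803.

\bibitem{CLR} P. Constantin, M. Lewicka, L. Ryzhik,
{\em Travelling waves in two-dimensional reactive Boussinesq systems with
no-slip boundary conditions}, Nonlinearity, 19 (2006), pp. 2605-2615.

\bibitem{Gal} G. P. Galdi,
{\em An Introduction to the Mathematical Theory of the Navier-Stokes Equations:
Steady-State Problems}, Second Edition, Springer, 2011.

\bibitem{Hen} C. Henderson,
{\em Pulsating fronts in a 2D reactive Boussinesq system},
Comm. Partial Differential Equations, 39 (2014), pp. 1555-1595.

\bibitem{LU} O. A. Ladyzhenskaya, N. N. Ural'tseva,
{\em Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.

\bibitem{Lew} M. Lewicka,
{\em Existence of traveling waves in the Stokes-Boussinesq system for reactive
flows}, J. Differential Equations, 237 (2007), pp. 343-371.

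\bibitem{LM} M. Lewicka, P. B. Mucha,
{\em On the existence of traveling waves in the 3D Boussinesq system},
Comm. Math. Phys., 292 (2009), pp. 417-429.

\bibitem{MX} S. Malham, J. Xin,
{\em Global solutions to a reactive Boussinesq system with front data on an
infinite domain}, Comm. Math. Phys., 193 (1998), pp. 287-316.

\bibitem{NX} J. Nolen, J. Xin,
{\em Existence of KPP type fronts in space-time periodic shear flows and a
study of minimal speeds based on variational principle},
Discrete Contin. Dyn. Syst., 13 (2005), pp. 1217-1234.

\bibitem{RGMD} L. Rongy, N. Goyal, E. Meiburg, A. De Wit,
{\em Buoyancy-driven convection around chemical fronts traveling in covered
horizontal solution layers}, J. Chem. Phys., 127 (2007), 114710.

\bibitem{TV} R. Texier-Picard, V. Volpert,
{\em Probl\`emes de r\'eaction-diffusion-convection dans des cylindres non
born\'es}, C. R. Acad. Sci. Paris S\'er. I, 333 (2001), pp. 1077-1082.

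\bibitem{VR} N. Vladimirova, R. Rosner,
{\em Model flames in the Boussinesq limit: the effects of feedback},
Phys. Rev. E, 67 (2003), 066305.

\end{thebibliography}

\end{document}
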